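\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\indi}{\boldsymbol{1}}
\newcommand{\score}{\mathrm{sc}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\ix}{\mathrm{Ind}}

\title{The Zero-Rate Threshold of Binary Codes\\ against Deletions and Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary code of positive rate can correct any fraction of substitutions below $1/4$, or any fraction of deletions below $\sqrt2-1$. Both values are optimal, by [Plotkin, 1960] and [Hamai, 2026]. We study the threshold $\sigma^*(\delta)$ for the fraction of substitutions that can be corrected together with a $\delta$ fraction of deletions.

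We prove that $\sigma^*(\delta)=(\sqrt2-1-\delta)/2$ for $\delta\ge 1-1/\sqrt2$, that $\sigma^*(\delta)=(1-3\delta)/4$ for $\delta\le 7-4\sqrt3$, and that the threshold lies strictly above both lines on an intermediate interval. Between the two exact ranges we do not determine $\sigma^*$. There we give explicit upper and lower bounds, which numerically are less than $0.005$ apart. All results also hold when insertions are allowed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

One of the first things to ask about a model of adversarial noise is how much of it a code of positive rate can withstand. This amount is called the \emph{zero-rate threshold}. For substitutions in binary words it is $1/4$, by the Plotkin~\cite{Plo60} and Gilbert--Varshamov bounds.

For deletions the question, asked in~\cite{KMTU11}, took much longer. Bukh, Guruswami and H{\aa}stad~\cite{BGH17} constructed codes of positive rate for every deletion fraction below $\sqrt2-1$. Guruswami, He and Li~\cite{GHL23} showed that the threshold is smaller than $1/2$. Recently, Hamai~\cite{Ham26} proved that it is exactly $\sqrt2-1$.

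Codes that correct both kinds of error go back to Levenshtein~\cite{Lev66}. Suppose that the adversary may delete $\delta n$ symbols of a codeword of length $n$ and also flip $\sigma n$ symbols. Let $\sigma^*(\delta)$ be the supremum of those $\sigma$ for which codes of positive rate exist. The results above give the two ends of this curve. In between, they yield
\begin{equation}\label{eq:known}
\frac{\sqrt2-1-\delta}{2}\;\le\;\sigma^*(\delta)\;\le\;\frac14\left(1-\frac{\delta}{\sqrt2-1}\right).
\end{equation}
The lower bound treats a substitution as a deletion followed by an insertion. The upper bound applies Hamai's argument to one part of the word and Plotkin's to the rest. The two bounds meet only at $\delta=\sqrt2-1$, and we know of no earlier determination of $\sigma^*(\delta)$ at any $0<\delta<\sqrt2-1$.

In this work we determine the threshold on two intervals, and confine it to a narrow strip elsewhere.

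\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]\label{thm:informal}
The zero-rate threshold for deletions and substitutions satisfies
\[
\sigma^*(\delta)=
\begin{cases}
(1-3\delta)/4 & \text{if } 0<\delta\le 7-4\sqrt3\approx0.072,\\
(\sqrt2-1-\delta)/2 & \text{if } 0.293\approx 1-1/\sqrt2\le\delta<\sqrt2-1 .
\end{cases}
\]
For $1/7<\delta<(\sqrt2-1)/2$ it is strictly larger than both expressions. For every $\delta$ it lies between two explicit functions $L(\delta)$ and $U(\delta)$.
\end{theorem}

So when deletions dominate, a substitution costs exactly as much as two deletions, and the lower bound in~\eqref{eq:known} cannot be improved. When deletions are rare, a substitution costs as much as $4/3$ of a deletion. The upper bound in~\eqref{eq:known} is not tight at any interior point.

Our result falls short of a complete answer: for $7-4\sqrt3<\delta<1-1/\sqrt2$ the functions $L$ and $U$ differ, and the exact threshold remains open. Numerical evaluation of the two formulas gives $U-L<0.005$ throughout. Table~\ref{tab:values} compares them with~\eqref{eq:known}.

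\begin{table}[ht]
\centering
\begin{tabular}{l|ccccccc}
$\delta$ & 0.05 & 0.10 & 0.15 & 0.20 & 0.25 & 0.30 & 0.35\\ \hline
upper bound in \eqref{eq:known} & .2198 & .1896 & .1595 & .1293 & .0991 & .0689 & .0388\\
$U(\delta)$ & .2125 & .1756 & .1418 & .1110 & .0829 & .0571 & .0321\\
$L(\delta)$ & .2125 & .1750 & .1376 & .1072 & .0821 & .0571 & .0321\\
lower bound in \eqref{eq:known} & .1821 & .1571 & .1321 & .1071 & .0821 & .0571 & .0321
\end{tabular}
\caption{Bounds on $\sigma^*(\delta)$, rounded to four digits.}\label{tab:values}
\end{table}

\subsection{Technical overview}\label{subs:tech}

Two words can be confused exactly when they have a long alignment with few mismatches. We trade length against mismatches by giving a match weight $1$ and a mismatch weight $\mu\in[0,1/3]$. For the upper bound we show that every code of positive rate contains two words that have an alignment of large weight for all $\mu$ at once.

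\subsubsection{Flows and carriers}
We find alignments as level sets of a \emph{flow}. This is a function $F(u,v)$ of a position $u$ in the first word and a position $v$ in the second, nondecreasing in $u$ and nonincreasing in $v$. The simplest flows are the diagonal one, which aligns everything, and the one that counts occurrences of a single letter, which aligns only that letter.

Our flow starts from the diagonal flow $d\cdot(u-v)$ and adds one correction for each letter $s$. The correction switches to following $s$ where the density of $s$ exceeds $d$. It is computed by a \emph{carrier}, a counter of bounded capacity that rises on $s$ and falls on the other letter.

For general $d$, the weight of the resulting alignments depends on how often a correction is switched on, and we have no control over this. The dependence cancels when $d=1/(2(1-\mu))$. For this value, a pointwise inequality bounds the weight in terms of the letter densities and the frequencies with which the carriers overflow. We then tune the two capacities separately, to bring both frequencies to their optimal value.

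\subsubsection{Robust partitions}
The above calculation needs these frequencies to be nearly the same in both words, and nearly constant along an interval. We obtain this from a partition that is \emph{robust}, in the sense that refining it barely increases a mean square index. The statistics of such a partition can be recorded with an arbitrarily small number of bits per symbol. A code of positive rate therefore contains two words with the same record.

\subsubsection{The codes}
For the lower bound we use the concatenated codes of~\cite{BGH17}. Their inner words consist of long phases in which one letter has density $p$. Against deletions alone the best choice is $p=1/\sqrt2$. We bound the weight of all alignments for every $p\in[1/\sqrt2,1]$, with a suitable $\mu$ for each $p$. Optimizing $p$ gives two line segments joined by a conic arc.

\subsection{Relation to prior works}\label{subs:prior}

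The closest work is that of Hamai~\cite{Ham26}, and our upper bound builds on it. The following ideas are his: reading the two words from opposite ends with bounded walks, combining the walks into a monotone function on the grid of positions, choosing the capacity by the frequency of stalls, and counting levels in a diagonal band. The rounding step in Lemma~\ref{lem:flow} is a continuous form of his argument for undoing repetitions. For $d=1/2$ and equal capacities, our flow is his function up to normalization. What we add is the family of flows for $d>1/2$, with two separately tuned carriers, the accounting for mismatches in Lemma~\ref{lem:pointwise}, and the passage from weights to the two error budgets. The walks themselves are the carriers of the box-ball system~\cite{TM97}.

Sorting codewords by local statistics was used for deletion codes in~\cite{GHL23}, and a regularity lemma for words was proved in~\cite{APP13}. Our partition comes from Szemer\'edi's index argument~\cite{Sze78}, in the iterated form used in~\cite{AFKS00} and in the robust partitions of Fischer and Newman~\cite{FN07}.

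The code construction is due to Bukh and Guruswami~\cite{BG16} for $p=1$, and to~\cite{BGH17} for $p<1$. Only its analysis in the presence of substitutions is new here.

Codes for a bounded number of deletions and substitutions are studied, for example, in~\cite{SWWY23}, and general bounds on the size of such codes are given in~\cite{SW24}. For list decoding from insertions and deletions, the region of positive rate was determined in~\cite{GHS20}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} translates confusability into alignments and fixes the constants. Section~\ref{sec:flows} develops flows and carriers. Section~\ref{sec:robust} constructs the records, and shows that two words with the same record have alignments of large weight. Section~\ref{sec:main} states the main theorem and proves both bounds. None of the results cited above is needed in the proofs.

\section{Preliminaries}\label{sec:prelim}

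For a letter $s\in\zo$ we write $\bar s=1-s$, and for a real $a$ we write $a_+=\max\{a,0\}$. We view a word $x\in\zo^n$ as a step function on $[0,n)$, in which each letter occupies a unit interval. For an interval $I$ with integer endpoints, $x_I$ is the corresponding subword. Constants implicit in $O(\cdot)$ are absolute.

\subsection{Codes and alignments}

\begin{definition}[Threshold]
Two words of length $n$ are \emph{$(\delta,\sigma)$-confusable} if some word can be obtained from each of them by at most $\delta n$ insertions and deletions in total, and at most $\sigma n$ substitutions. A \emph{$(\delta,\sigma)$-code} is a subset of $\zo^n$ in which no two distinct words are confusable. The \emph{threshold} $\sigma^*(\delta)$ is the supremum of all $\sigma\ge 0$ such that, for some $\rho>0$ and infinitely many $n$, there is a $(\delta,\sigma)$-code of size at least $2^{\rho n}$.
\end{definition}

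\begin{definition}[Alignment]
An \emph{alignment} $A$ of $x$ and $y$ is a sequence of pairs of letter positions that is strictly increasing in both coordinates. A pair is a \emph{match} if its two letters are equal, and a \emph{mismatch} otherwise. We denote the number of pairs by $\ell(A)$ and the number of mismatches by $b(A)$.
\end{definition}

The next lemma shows in particular that forbidding insertions does not change the problem.

\begin{lemma}\label{lem:confusable}
Two words $x,y\in\zo^n$ are $(\delta,\sigma)$-confusable if and only if they have an alignment $A$ with $\ell(A)\ge(1-\delta)n$ and $b(A)\le2\lfloor\sigma n\rfloor$. In this case they can be confused without insertions.
\end{lemma}

\begin{proof}
Given such an alignment, delete the unaligned letters and correct half of the mismatches in each word.

Conversely, let $z$ be obtained from both words. Suppose that $i_1$ letters of $z$ do not descend from $x$, and that $e_1$ letters of $x$ have no descendant in $z$. Define $i_2,e_2$ in the same way for $y$. Then $|z|=n-e_1+i_1=n-e_2+i_2$. The letters of $z$ that descend from both words define an alignment with at most $2\lfloor\sigma n\rfloor$ mismatches. Its size is at least
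\[
|z|-i_1-i_2=n-\tfrac12(e_1+i_1+e_2+i_2)\ge(1-\delta)n.\qedhere
\]
\end{proof}

\subsection{Scores and constants}

\begin{definition}[Score]
For $d\in[1/2,3/4]$, set $c=1-d$ and $\mu=1-\frac1{2d}\in[0,1/3]$. The \emph{$d$-score} of an alignment is
\[
\score_d(A)=\ell(A)-\frac{b(A)}{2d}.
\]
That is, a match has weight $1$ and a mismatch has weight $\mu$.
\end{definition}

We will use the following functions of $d$:
\[
\varphi(d)=\Big(\frac34-d\Big)\frac{1-\sqrt d}{1+\sqrt d},\qquad
V(d)=1-\frac1{4d}+\frac{\varphi(d)}d,\qquad
\theta=\frac{\sqrt d}{1+\sqrt d}.
\]
The quantity $V(d)$ will be the score per symbol that we can guarantee, and $\theta/2$ will be the target frequency of overflows.

\begin{observation}\label{obs:constants}
For all $d\in[1/2,3/4]$ we have $d+c\theta=\sqrt d$ and $V(d)\le\min\{2/3,\;d+c\theta/2\}$. Moreover,
\begin{equation}\label{eq:value}
\sqrt d-\frac14-\frac{c\theta(c\theta+2d-1)}{2d}+\frac{\mu c\theta^2}{2}=\sqrt d\cdot V(d).
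\end{equation}
\end{observation}

\begin{proof}
The first identity follows from $c=(1-\sqrt d)(1+\sqrt d)$. Since $\frac{1-\sqrt d}{1+\sqrt d}<\frac15$, we have $V(d)\le\frac45-\frac1{10d}\le\frac23$. At $d=1/2$ the middle expression equals $0.6$, which is less than $d+c\theta/2=(d+\sqrt d)/2$. Its derivative is at most $0.4$, while that of $(d+\sqrt d)/2$ is at least $1/2$. This proves the inequality.

Substituting $\mu=(2d-1)/(2d)$ and $\sqrt d=d+c\theta$, the left side of~\eqref{eq:value} becomes
\[
\sqrt d\Big(1-\frac1{4d}\Big)+\frac{3/4-d}{d}\cdot c\theta(1-\theta).
\]
It remains to note that $c\theta(1-\theta)=\sqrt d\cdot\frac{1-\sqrt d}{1+\sqrt d}$.
\end{proof}

\section{Flows and carriers}\label{sec:flows}

Throughout this section we fix $d\in[1/2,3/4]$, two words $x,y\in\zo^n$, and an interval $I$ with integer endpoints. We set $\omega(u,v)=1$ if $x(u)=y(v)$, and $\omega(u,v)=\mu$ otherwise.

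\subsection{From flows to alignments}

\begin{definition}[Flow]
A \emph{flow} is a continuous function $F(u,v)$ on $I\times I$ that is affine on each of finitely many polygons, nondecreasing in $u$, and nonincreasing in $v$. Its partial derivatives are denoted by $F_u$ and $F_v$.
\end{definition}

\begin{lemma}\label{lem:flow}
Let $F$ be a flow. Let $W\subseteq I\times I$ be a union of unit squares of the grid, on which $F$ takes values in an interval of length $\Lambda>0$. Then $x_I$ and $y_I$ have an alignment $A$ with
\[
\score_d(A)\ge\frac1\Lambda\iint_W\omega\cdot\min\{F_u,-F_v\}\,du\,dv .
\]
\end{lemma}

\begin{proof}
Subdivide the polygons so that each is convex and lies in one unit square. Consider a level $\gamma$ that $F$ does not attain at any vertex of the subdivision. The set $\{F=\gamma\}$ is a finite union of segments, and it is totally ordered in the coordinatewise order. Indeed, suppose it contained $(u,v)$ and $(u',v')$ with $u<u'$ and $v>v'$. By monotonicity, $F$ would equal $\gamma$ on the whole rectangle between them, and hence on some polygon.

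Parametrize a segment with extents $\Delta u,\Delta v$ linearly by an interval of length $\min\{\Delta u,\Delta v\}$, and concatenate these intervals in order. When the parameter grows by $1$, both coordinates grow by at least $1$. Therefore, for $z$ uniform in $[0,1)$, the points with parameters $z,z+1,z+2,\ldots$ define an alignment. Its expected score is
\[
\Sigma(\gamma)=\sum_{\text{segments}}\omega\cdot\min\{\Delta u,\Delta v\}.
\]

On a polygon with gradient $(a,-a')$, the level segments have direction $(a',a)$. Hence the integral of $\min\{\Delta u,\Delta v\}$ over all $\gamma$ is $\min\{a,a'\}$ times the area of the polygon. It follows that the integral of $\Sigma(\gamma)$ over the given interval of levels is at least the double integral in the statement. Averaging over $\gamma$ completes the proof.
\end{proof}

\subsection{Carriers}

Fix a letter $s$ and a capacity $h>0$. For a word, let $\xi_s$ be the function that equals $c$ on occurrences of $s$ and $-d$ on occurrences of $\bar s$. For an interval $J$ write $g_s(J)=\int_J\xi_s$. This is the total length of the occurrences of $s$ in $J$, minus $d|J|$.

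\begin{definition}[Carrier]
The \emph{forward carrier} of a word is the continuous function $R:[0,n]\to[0,h]$ with $R(0)=0$ and slope $\xi_s$, with two exceptions in which it stays constant. It \emph{overflows} while $R=h$ and the letter is $s$, and it \emph{underflows} while $R=0$ and the letter is $\bar s$.

The \emph{backward carrier} is $S(v)=\tilde R(n-v)$, where $\tilde R$ is the forward carrier of the reversed word. It overflows or underflows at $v$ when $\tilde R$ does so at $n-v$. For either carrier, $\ov(J)$ and $\un(J)$ denote the total lengths of overflow and underflow in $J$.
\end{definition}

The amount of overflow has a description that does not depend on the direction of reading. For $h\ge0$ let
\[
T_h(J)=\sup\sum_i\big(g_s(J_i)-h\big),
\]
where the supremum is over finite, possibly empty, families of subintervals of $J$ with disjoint interiors.

\begin{lemma}\label{lem:carrier}
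Let $J$ be an interval with integer endpoints. The following hold, where the first two items apply to both carriers.
\begin{enumerate}
\item $|c\cdot\ov(J)-d\cdot\un(J)-g_s(J)|\le h$.
\item $T_h(J)\le c\cdot\ov(J)\le T_h(J)+h$.
\item $T_0(J)$ is $c$ times the number of occurrences of $s$ in $J$. For $0\le h\le h'$ we have $0\le T_h(J)-T_{h'}(J)\le(h'-h)|J|$.
\item If $J$ is partitioned into intervals $K$ of length at most $h/2$, then $T_h(J)\le\sum_K(g_s(K))_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $g_s$ and $T_h$ are invariant under reversal, so it suffices to consider the forward carrier. The increment of $R$ over any interval $J'$ is
\[
g_s(J')-c\cdot\ov(J')+d\cdot\un(J'),
\]
and lies in $[-h,h]$. This gives the first item. It also gives $g_s(J')-h\le c\cdot\ov(J')$, which implies the left inequality of the second item.

For the right inequality, split the overflow times in $J$ into maximal groups that are not separated by a zero of $R$. For each group, take the interval $J_i$ that ends with the group and starts at the last preceding zero of $R$ in $J$. If there is no such zero, start at the left end of $J$; this can only happen for the first group. There is no underflow in $J_i$, so $g_s(J_i)-h$ equals $c\cdot\ov(J_i)$ minus the initial value of $R$ on $J_i$. Summing gives $T_h(J)\ge c\cdot\ov(J)-h$.

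For the third item, the formula for $T_0$ and the monotonicity are clear. In any family we may discard intervals that meet no run of $s$, and merge intervals that meet the same run of $s$, without decreasing the sum. So families of at most $|J|$ intervals suffice, which gives the Lipschitz bound.

For the fourth item, an interval $J_i$ meets at most two of the intervals $K$ without containing them. These two contribute at most $h$ to $g_s(J_i)$.
\end{proof}

\subsection{A flow from two carriers}

Fix capacities $h_0,h_1>0$. For $s\in\zo$, let $R_s$ be the forward carrier of $x$ and $S_s$ the backward carrier of $y$, both for the letter $s$ and with capacity $h_s$. Let $o_s(u)$ and $n_s(u)$ be the indicators of overflow and underflow of $R_s$, and let $o'_s(v)$ and $n'_s(v)$ be those of $S_s$. With $u_0$ denoting the left end of $I$, define
\begin{equation}\label{eq:flow}
F(u,v)=d\cdot(u-v)+\sum_{s\in\zo}\left(c\int_{u_0}^uo_s-c\int_{u_0}^vo'_s+\big(R_s(u)+S_s(v)-h_s\big)_+\right).
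\end{equation}

The following lemma is the core of the upper bound. Apart from the derivatives of $F$, every term on its right side is a sum of products of a function of $u$ and a function of $v$.

\begin{lemma}\label{lem:pointwise}
The function $F$ is a flow, and almost everywhere
\[
\omega\cdot\min\{F_u,-F_v\}\;\ge\;\frac{F_u-F_v}2-\frac{\indi_{\{x(u)\ne y(v)\}}}2-\frac c2\sum_{s}\big(o_sn'_s+n_so'_s\big)+\mu c\sum_so_so'_{\bar s}.
\]
\end{lemma}

\begin{proof}
Let $f_s$ be the summand for $s$ in~\eqref{eq:flow}, and let $\lambda_s$ be the indicator of $R_s(u)+S_s(v)>h_s$. Write $\xi_s$ and $\xi'_s$ for the slope functions of $x$ and $y$. We claim that almost everywhere
\begin{equation}\label{eq:derivatives}
\partial_uf_s=\xi_s(u)\,(\lambda_s+o_sn'_s),\qquad-\partial_vf_s=\xi'_s(v)\,(\lambda_s+n_so'_s).
\end{equation}
We check the first formula; the second is symmetric. If $R_s$ is moving, then both sides equal $\xi_s\lambda_s$. If $R_s$ underflows, then both sides vanish. If $R_s$ overflows, then $\partial_uf_s=c=\xi_s$. In this case $\lambda_s=0$ exactly when $S_s(v)=0$, which for almost every $v$ means that $S_s$ underflows. Hence
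\begin{equation}\label{eq:overflow}
o_s=1\;\Longrightarrow\;\lambda_s+o_sn'_s=1,\qquad\text{and similarly}\qquad o'_s=1\;\Longrightarrow\;\lambda_s+n_so'_s=1.
\end{equation}
This proves~\eqref{eq:derivatives}.

Suppose that $x(u)=y(v)=s$. Every product in the two sums of the lemma requires different letters at $u$ and $v$, so all of them vanish. We get
\[
F_u=-F_v=d+c\lambda_s-d\lambda_{\bar s}\ge0,
\]
and the inequality holds with equality.

Now suppose that $x(u)=s$ and $y(v)=\bar s$. The only products that may be nonzero are $\tau=o_sn'_s$, $\tau'=n_{\bar s}o'_{\bar s}$ and $\chi=o_so'_{\bar s}$. By~\eqref{eq:derivatives},
\[
F_u=d+c(\lambda_s+\tau)-d\lambda_{\bar s},\qquad-F_v=d+c(\lambda_{\bar s}+\tau')-d\lambda_s .
\]
Both are nonnegative, so $F$ is a flow. By~\eqref{eq:overflow} we have $\lambda_s+\tau\ge\chi$ and $\lambda_{\bar s}+\tau'\ge\chi$. Therefore
\[
\mu\cdot\min\{F_u,-F_v\}\ge\mu d\,(1-\lambda_s-\lambda_{\bar s})+\mu c\chi .
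\]
On the other hand, our choice of $\mu$ gives $\mu d=d-\frac12=\frac{d-c}2$, and so
\[
\frac{F_u-F_v}2-\frac12-\frac c2(\tau+\tau')=d-\frac12-\frac{d-c}2(\lambda_s+\lambda_{\bar s})=\mu d\,(1-\lambda_s-\lambda_{\bar s}).
\]
The last two displays give the lemma.
\end{proof}

\section{Robust partitions and records}\label{sec:robust}

Fix an integer $k\ge10$, and set
\[
N=k^2,\qquad\eta=1/N,\qquad d_j=\frac12+\frac j{4k}\quad(0\le j\le k).
\]
In this section we assign a short record to each word, and show that two words with equal records have good alignments for all the $d_j$.

\subsection{Finding a robust partition}

The \emph{intervals of level $\nu$} are the intervals $[iN^\nu,(i+1)N^\nu)$.

\begin{definition}[Statistics]
For an integer $\nu\ge0$ and a word $x$, the family $\mathcal A_\nu(x)$ consists of the function $x$ itself and the overflow indicators of the forward carriers of $x$ for all
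\[
s\in\zo,\qquad d\in\{d_0,\ldots,d_k\},\qquad h\in\{\eta,2\eta,\ldots,N^{\nu+1}\}.
\]
It is an indexed family of size $z(\nu)=1+2(k+1)N^{\nu+2}$.
\end{definition}

\begin{definition}[Good interval]\label{def:good}
Let $\nu\ge\nu'+2$, and let $I$ be an interval of level $\nu+1$. Its \emph{children} are its $N$ subintervals of level $\nu$, and its \emph{pieces} are its subintervals of level $\nu'$. We say that $I$ is \emph{$(\nu',\nu)$-good} for $x$ if the following hold.
\begin{enumerate}
\item For every $a\in\mathcal A_{\nu'}(x)$, the mean of $a$ on each child is within $\eta$ of its mean on $I$.
\item The mean of $x$ on a uniformly random piece differs from its mean on $I$ by at most $\eta$ in expected absolute value.
\end{enumerate}
\end{definition}

The first condition makes the overflows uniform along $I$. The second ensures that the largest capacity in the family is large enough.

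\begin{lemma}\label{lem:robust}
There is a number $\nu_{\max}$, depending only on $k$, with the following property. For every word $x$ of length $n\ge N^{\nu_{\max}+1}$ there are $\nu'$ and $\nu$, with $\nu'+2\le\nu<\nu_{\max}$, such that the $(\nu',\nu)$-good intervals have total length at least $(1-2\eta)n$.
\end{lemma}

\begin{proof}
Let $Q=2N^4$, $\nu_0=0$ and $\nu_{i+1}=\nu_i+2+Qz(\nu_i)$, and set $\nu_{\max}=\nu_Q$. We work on the longest prefix whose length is divisible by $N^{\nu_{\max}}$, which discards at most $\eta n$ letters.

For a function $a$ with values in $[0,1]$, let the \emph{index} $\ix(a,\nu)\in[0,1]$ be the average, over the intervals of level $\nu$, of the squared mean of $a$. For $\nu<\tilde\nu$, the difference $\ix(a,\nu)-\ix(a,\tilde\nu)$ is the mean square difference between the mean of $a$ on an interval of level $\nu$ and its mean on the enclosing interval of level $\tilde\nu$. In particular, the index is nonincreasing in the level.

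Hence there is $i<Q$ with $\ix(x,\nu_i)-\ix(x,\nu_{i+1})\le1/Q$. Set $\nu'=\nu_i$. There are $Qz(\nu')$ levels $\nu$ with $\nu'+2\le\nu<\nu_{i+1}$, so one of them satisfies
\[
\sum_{a\in\mathcal A_{\nu'}(x)}\big(\ix(a,\nu)-\ix(a,\nu+1)\big)\le\frac1Q .
\]
By Markov's inequality, the fraction of intervals of level $\nu+1$ that violate the first condition is at most $N/(\eta^2Q)$. We also have $\ix(x,\nu')-\ix(x,\nu+1)\le1/Q$, so the fraction that violate the second condition is at most $1/(\eta^2Q)$. The two fractions add up to at most $\eta$.
\end{proof}

\begin{definition}[Record]
For each word $x$, fix a pair $(\nu',\nu)$ as in Lemma~\ref{lem:robust}. The \emph{record} of $x$ consists of this pair, the set of good intervals, and the mean of every $a\in\mathcal A_{\nu'}(x)$ on every good interval, rounded down to a multiple of $\eta$.
\end{definition}

\begin{observation}\label{obs:count}
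For fixed $k$ and large enough $n$, the number of records is at most $2^{O(n(\log k)/k)}$.
\end{observation}

\begin{proof}
The number of pairs $(\nu',\nu)$ does not depend on $n$. An interval of level $\nu+1$ has length at least $N^{\nu'+3}$, and it takes at most $1+z(\nu')\log_2(N+1)=O(kN^{\nu'+2}\log k)$ bits of the record.
\end{proof}

\subsection{From equal records to alignments}

\begin{lemma}\label{lem:align}
Let $x$ and $y$ have the same record, and let $I$ be one of its good intervals. Then $x_I$ and $y_I$ have alignments $A_0,\ldots,A_k$ such that
\[
\score_{d_j}(A_j)\ge\big(V(d_j)-O(1/k)\big)|I|\qquad\text{for all }j.
\]
Moreover, $b(A_0)=0$ and $\ell(A_k)\ge(1-1/k)|I|$.
\end{lemma}

For the rest of this section, let $m=N^\nu$ be the length of a child, so that $|I|=Nm$. Let $H=N^{\nu'+1}\le\eta m$ be the largest capacity. Let $P_s$ be the density of $s$ in $x_I$. In both words, the density of $s$ on every child is $P_s+O(\eta)$. We first show that the carriers can be tuned.

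\begin{lemma}\label{lem:tune}
Let $d\in\{d_0,\ldots,d_k\}$, and suppose that $P_0,P_1<V(d)$. Then for each $s$ there is a capacity $h_s\le H$ with the following property. On every child, both the forward carrier of $x$ and the backward carrier of $y$ satisfy
\[
\frac{\ov}m=\frac\theta2+O(\eta),\qquad\frac{\un}m=\frac{c\theta/2+d-P_s}d+O(\eta).
\]
\end{lemma}

\begin{proof}
Let $\theta_s(h)$ be the fraction of $I$ on which the forward carrier of $x$ overflows. For $h\le H$, the second item of Lemma~\ref{lem:carrier} gives $\theta_s(h)=T_h(I)/(c|I|)+O(\eta)$. By the third item, $\theta_s(h)$ changes by $O(\eta)$ when $h$ grows by $\eta$, and $\theta_s(\eta)=P_s+O(\eta)$. By Observation~\ref{obs:constants}, $P_s>1-V(d)\ge1/3>\theta/2$.

The pieces have length $H/N\le H/2$. So the fourth item of Lemma~\ref{lem:carrier} and the second condition of Definition~\ref{def:good} give
\[
\theta_s(H)\le\frac{(P_s-d)_+}c+O(\eta)\le\frac\theta2+O(\eta),
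\]
where we used $P_s<V(d)\le d+c\theta/2$. It follows that some $h_s\in\{\eta,2\eta,\ldots,H\}$ satisfies $\theta_s(h_s)=\theta/2+O(\eta)$.

Since $I$ is good and the records agree, the forward carriers of both $x$ and $y$ overflow on a $\theta/2+O(\eta)$ fraction of every child. By the second item of Lemma~\ref{lem:carrier}, passing to the backward carrier of $y$ changes this fraction by $O(H/m)=O(\eta)$. The first item then gives the formula for the underflow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:align}]
We start with $j=k$. Align each position $u$ of $x_I$ with the position $u+r$ of $y_I$ whenever the latter exists, where $r$ is uniform in $\{1,\ldots,km\}$. This alignment has size at least $(1-1/k)|I|$. In any $km$ consecutive letters of $y_I$, the density of $s$ is $P_s+O(1/k)$. So for some $r$, the number of mismatches is at most
\[
\big(2P_0P_1+O(1/k)\big)|I|\le\big(1/2+O(1/k)\big)|I|.
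\]
As $V(3/4)=2/3$, this alignment can serve as $A_k$.

Now let $j<k$ and $d=d_j$. If $P_s\ge V(d)$ for some $s$, then aligning the occurrences of $s$ is enough. Otherwise, take the capacities from Lemma~\ref{lem:tune}, and let $F$ be the flow~\eqref{eq:flow}.

We average Lemma~\ref{lem:pointwise} over a product of two children. The last term inside the sum in~\eqref{eq:flow} lies in $[0,H]$, so it contributes $O(H/m)$ to the mean of either derivative. Hence both $F_u$ and $-F_v$ have mean
\[
d+c\theta+O(\eta)=\sqrt d+O(\eta).
\]
The other terms factor. Up to $O(\eta)$, their means are
\[
\indi_{\{x(u)\ne y(v)\}}:\ 2P_0P_1\le\frac12,\qquad
\sum_s(o_sn'_s+n_so'_s):\ \frac{\theta(c\theta+2d-1)}d,\qquad
\sum_so_so'_{\bar s}:\ \frac{\theta^2}2 .
\]
By~\eqref{eq:value}, the mean of $\omega\cdot\min\{F_u,-F_v\}$ on every product of two children is at least $\sqrt d\cdot V(d)-O(\eta)$.

Let $W$ be the union of the products of two children whose indices differ by at most $k$. There are at least $2k(N-k)$ of them. Summing the estimates of Lemma~\ref{lem:tune} over the children gives, on all of $I\times I$,
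\[
F(u,v)=\sqrt d\,(u-v)+O(\eta Nm+m+H)=\sqrt d\,(u-v)+O(m).
\]
On $W$ we have $|u-v|\le(k+1)m$, so there $F$ takes values in an interval of length $(2k\sqrt d+O(1))m$. Lemma~\ref{lem:flow} now provides an alignment of score at least
\[
\frac{2k(N-k)\,m^2\,\big(\sqrt d\cdot V(d)-O(\eta)\big)}{(2k\sqrt d+O(1))\,m}\ge\big(V(d)-O(1/k)\big)Nm .
\]
Finally, for $j=0$ mismatches have weight $0$, so we may remove them.
\end{proof}

\section{The threshold}\label{sec:main}

We can now state and prove the main result. Define
\[
L(\delta)=\max_{1/\sqrt2\le p\le1}\frac{p(1-\delta-2\delta p)}{2(p+1)},\qquad
U(\delta)=\max_{1/2\le d\le3/4}\left(\frac14-\delta d-\varphi(d)\right).
\]

\begin{theorem}\label{thm:main}
For every $0<\delta<\sqrt2-1$ we have $L(\delta)\le\sigma^*(\delta)\le U(\delta)$. Explicitly,
\[
L(\delta)=
\begin{cases}
(1-3\delta)/4&\text{if }\delta\le1/7,\\
(1+3\delta)/2-\sqrt{2\delta(1+\delta)}&\text{if }1/7<\delta<(\sqrt2-1)/2,\\
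(\sqrt2-1-\delta)/2&\text{if }\delta\ge(\sqrt2-1)/2,
\end{cases}
\]
and in the middle case $L(\delta)$ is strictly larger than the other two expressions. If $\delta\le7-4\sqrt3$ or $\delta\ge1-1/\sqrt2$, then $\sigma^*(\delta)=L(\delta)=U(\delta)$.
\end{theorem}

The two bounds are given by the following lemmas, which are proved in Sections~\ref{subs:upper} and~\ref{subs:lower}.

\begin{lemma}\label{lem:upper}
Let $0<\delta<\sqrt2-1$, $\sigma>U(\delta)$ and $\rho>0$. For all large enough $n$, every set of at least $2^{\rho n}$ words of length $n$ contains two distinct $(\delta,\sigma)$-confusable words.
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $0<\delta<\sqrt2-1$ and $0\le\sigma<L(\delta)$. There is $\rho>0$ such that $(\delta,\sigma)$-codes of size at least $2^{\rho n}$ exist for infinitely many $n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given the two lemmas, it remains to evaluate the maxima. With $t=p+1\in[1+1/\sqrt2,2]$, the expression defining $L$ equals
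\[
\frac{1+3\delta}2-\delta t-\frac{1+\delta}{2t}.
\]
It is strictly concave, with its unconstrained maximum at $t=\sqrt{(1+\delta)/(2\delta)}$. This point is interior exactly when $1/7<\delta<(\sqrt2-1)/2$. The values at $t=2$ and $t=1+1/\sqrt2$ are $(1-3\delta)/4$ and $(\sqrt2-1-\delta)/2$. This proves the statements about $L$.

The function $\varphi$ is a product of two nonnegative, nonincreasing, convex functions. So it is convex, and the expression defining $U$ is concave in $d$. Direct computation gives
\[
\varphi(3/4)=0,\qquad\varphi'(3/4)=-(7-4\sqrt3),\qquad\varphi(1/2)=\frac{3-2\sqrt2}4,\qquad\varphi'(1/2)=-\Big(1-\frac1{\sqrt2}\Big).
\]
Hence for $\delta\le7-4\sqrt3$ the maximum is at $d=3/4$, and equals $(1-3\delta)/4$. For $\delta\ge1-1/\sqrt2$ it is at $d=1/2$, and equals $(\sqrt2-1-\delta)/2$.
\end{proof}

\subsection{The upper bound (Proof of Lemma~\ref{lem:upper})}\label{subs:upper}

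Lemma~\ref{lem:align} controls only one linear combination of $\ell$ and $b$ for each $d_j$. To meet both error budgets, we move gradually from $A_0$ to $A_k$ and stop at the right moment.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\kappa=\sigma-U(\delta)>0$. By the definitions of $U$ and $V$,
\begin{equation}\label{eq:slack}
V(d)\ge1-\delta-\frac\sigma d+\kappa\qquad\text{for all }d\in[1/2,3/4].
\end{equation}
Take $k$ large in terms of $\delta$, $\kappa$ and $\rho$, and then take $n$ large. By Observation~\ref{obs:count}, two distinct words $x,y$ of the set have the same record. Apply Lemma~\ref{lem:align} to each of its good intervals.

We form a sequence of alignments of $x$ and $y$, all of which leave the letters outside the good intervals unaligned. The first one uses $A_0$ on every good interval. We then replace $A_0$ by $A_1$, one interval at a time, then $A_1$ by $A_2$, and so on. Consecutive alignments in the sequence differ in size by at most $N^{\nu_{\max}}$. The first has no mismatches, and the last has size at least $(1-1/k)(1-2\eta)n\ge(1-\delta)n$.

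Each alignment $A$ in the sequence uses only $A_j$ and $A_{j+1}$, for some $j$. Changing $d$ from $d_{j+1}$ to $d_j$ changes both $V(d)$ and the score per symbol by $O(1/k)$. By Lemma~\ref{lem:align} and~\eqref{eq:slack},
\begin{equation}\label{eq:hybrid}
\ell(A)-\frac{b(A)}{2d_j}\ge\big(V(d_j)-O(1/k)\big)n\ge\Big(1-\delta-\frac\sigma{d_j}+\frac\kappa2\Big)n .
\end{equation}

Let $A$ be the earliest alignment in the sequence with $\ell(A)\ge(1-\delta)n$. If it is the first one, then $b(A)=0$. Otherwise $\ell(A)<(1-\delta)n+N^{\nu_{\max}}$, and~\eqref{eq:hybrid} gives
\[
b(A)\le2\sigma n-2d_j\big(\kappa n/2-N^{\nu_{\max}}\big)\le2\lfloor\sigma n\rfloor
\]
for large $n$. In both cases $x$ and $y$ are confusable by Lemma~\ref{lem:confusable}.
\end{proof}

\subsection{The lower bound (Proof of Lemma~\ref{lem:lower})}\label{subs:lower}

Fix a rational $p\in[1/\sqrt2,1]$ with denominator $D$, and set
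\[
\beta=\frac p{2p+1},\qquad d=\frac{p(2p+1)}{2(p+1)}\in[1/2,3/4].
\]
For the mismatch weight $\mu=1-1/(2d)$, these choices satisfy
\begin{equation}\label{eq:beta}
(1-\mu)p=1-\beta,\qquad1-\frac\beta p=2\beta,\qquad d\,(1-\delta-2\beta)=\frac{p(1-\delta-2\delta p)}{2(p+1)}.
\end{equation}

\begin{definition}[Inner words, following~\cite{BGH17}]
Let $K,r\ge2$ be integers, and let $T=2Dr^{2K+1}$. For $1\le i\le K$, set $e_i=Dr^{K-i}$ and $E_i=Dr^{K+i}$. The \emph{$s$-phase} of type $i$ is the word
\[
\big(s^{\,pe_i}\,\bar s^{\,(1-p)e_i}\big)^{E_i/e_i}
\]
of length $E_i$. The word $w_i\in\zo^T$ consists of alternating $0$-phases and $1$-phases of type $i$.
\end{definition}

For $i<j$, the word $w_j$ has longer phases but shorter runs than $w_i$. Specifically, $E_i\le E_j/r$ and $e_j\le e_i/r$.

\begin{lemma}\label{lem:inner}
Let $i\ne j$. Every alignment of a subword $u$ of $w_i$ with a subword $v$ of $w_j$ has $d$-score at most $\beta(|u|+|v|)+4T/r$.
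\end{lemma}

\begin{proof}
By symmetry, assume that $i<j$. Group the aligned pairs according to the run of $w_i$ and the phase of $w_j$ that contain them. There are at most $2T/e_i$ runs and $T/E_j$ phases. Since the alignment is increasing, there are at most $2T/e_i+T/E_j$ groups, and different groups span disjoint subwords in each word.

Consider a group that spans $a$ letters of a run of $s$ in $w_i$, and $a'$ letters of a phase of $w_j$. Let $\pi\in\{p,1-p\}$ be the density of $s$ in that phase. The group has at most $\min\{a,a'\}$ pairs and at most $\min\{a,\pi a'+e_j\}$ matches. So its score is at most
\[
\mu\min\{a,a'\}+(1-\mu)\min\{a,\pi a'+e_j\}.
\]
For an $\bar s$-phase we have $\pi=1-p$, and by~\eqref{eq:beta} this is at most
\[
\big(\mu+(1-\mu)(1-p)\big)a'+e_j=\beta a'+e_j .
\]
For an $s$-phase we have $\pi=p$. We bound the second minimum by the convex combination that puts weight $\beta/(1-\beta)\le1$ on $pa'+e_j$. By~\eqref{eq:beta}, the score is then at most
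\[
\Big(1-\frac\beta p\Big)a+\beta a'+e_j=2\beta a+\beta a'+e_j .
\]

It remains to sum the terms $2\beta a$. Fix an $s$-phase of $w_j$, and let $u'$ be the subword of $u$ spanned by the pairs in this phase. These subwords are disjoint for different phases. The word $w_i$ has period $2E_i$ and each period is balanced, so $u'$ contains at most $|u'|/2+E_i$ occurrences of $s$. Thus the terms $2\beta a$ of this phase add up to at most $\beta|u'|+2\beta E_i$. The total score is therefore at most
\[
\beta(|u|+|v|)+2\beta E_i\cdot\frac T{E_j}+e_j\Big(\frac{2T}{e_i}+\frac T{E_j}\Big)\le\beta(|u|+|v|)+\frac{4T}r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
By continuity and the last identity in~\eqref{eq:beta}, we can choose the rational $p$ and a number $0<\gamma<1$ so that
\begin{equation}\label{eq:margin}
1-\delta-\frac\sigma d>2\beta+2\gamma .
\end{equation}
Take $K\ge8^{1/\gamma}$ and $r\ge8/\gamma$.

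A word in $\{1,\ldots,K\}^M$ shares a subsequence of length $\lceil\gamma M\rceil$ with at most $4^MK^{(1-\gamma)M}$ words of the same length. Hence for every $M$, a greedy choice gives an outer code of at least $(K^\gamma/4)^M\ge2^M$ words, no two of which have a common subsequence of length at least $\gamma M$. Replace each letter $i$ by the block $w_i$. We obtain a binary code of length $n=MT$ and size at least $2^{n/T}$.

Consider an alignment of two distinct codewords. Call a pair of blocks, one from each codeword, a \emph{cell} if it contains an aligned pair. The cells form a chain, so there are at most $2M$ of them, and they span disjoint subwords in each codeword. By Lemma~\ref{lem:inner}, the cells whose two outer letters differ have total score at most
\[
2\beta n+2M\cdot\frac{4T}r\le(2\beta+\gamma)n .
\]

View the cells with equal outer letters as the edges of a bipartite graph on the blocks. A matching in this graph is a common subsequence of the two outer words, so it has fewer than $\gamma M$ edges. By K\H{o}nig's theorem, fewer than $\gamma M$ blocks cover all these cells. Their total score is therefore at most $\gamma n$.

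So every alignment has $d$-score at most $(2\beta+2\gamma)n$. By Lemma~\ref{lem:confusable}, two confusable codewords would have an alignment of $d$-score at least $(1-\delta-\sigma/d)n$, contradicting~\eqref{eq:margin}.
\end{proof}

\end{document}
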